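\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\SHLTL}{\text{HyperLTL$_S$}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Ev}{\mathsf{F}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\code}{\mathit{code}}
\newcommand{\erase}{\mathit{erase}}
\newcommand{\Tower}{\mathsf{Tower}}

\begin{document}

\title{Model Checking Simple Stuttering HyperLTL\\ by Interleaving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stuttering HyperLTL compares executions that advance at different speeds. Bozzelli, Peron, and S\'anchez proved that its simple fragment has the same model checking complexity as HyperLTL, at every quantifier alternation depth. Their proof synchronizes the executions through a chain of transformations of the system and the specification. We give a short direct proof in which the executions are interleaved into a single word. On this word the quantifier-free part of the specification is an LTL formula of polynomial size, and existential trace quantification is deletion of letters. All the upper bounds, with or without fairness and also for a fixed formula, then follow from textbook properties of B\"uchi automata.
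\end{abstract}

\section{Introduction}

Hyperproperties~\cite{CS10} are requirements that relate several executions of a system, such as information-flow policies. The logic HyperLTL~\cite{CFK14} expresses them by adding trace quantifiers to LTL. Its modalities advance all traces by one position at a time, which is too rigid when an observer sees changes of output but not the time between them.

For this reason, Bozzelli, Peron, and S\'anchez~\cite{BPS21} introduced \emph{Stuttering HyperLTL} ($\SHLTL$). Here a modality carries a set of LTL formulas as a subscript, and moves each trace to the next position where one of these formulas changes its truth value. Model checking the full logic is undecidable. Their main positive result concerns the \emph{simple} fragment, in which all modalities that relate different traces share one subscript $\Gamma$. At quantifier alternation depth $d$, model checking this fragment is $d$-\textsc{Expspace}-complete, and it is one exponential easier for a fixed formula~\cite[Theorem III.3]{BPS21}.

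The proof in~\cite{BPS21} has five stages. One-variable formulas are translated into LTL. A product with an annotating automaton makes the subscripts propositional. The resulting structure is given summary edges, together with an LTL formula that selects the intended paths. This formula is then absorbed into the quantifiers. Finally, an upper bound for HyperLTL, in a form that separates the size of the formula from that of the structure, is applied to the exponentially larger instance.

\paragraph*{Our contribution}
We reprove this theorem in full without synchronizing the traces. We cut each trace into the blocks traversed by successive $\Gamma$-steps, and write a tuple of traces as one word
\[
(\text{first blocks})\ \#\ (\text{second blocks})\ \#\ \cdots
\]
in which each letter is tagged with its trace variable. This has two advantages. First, no letter is discarded, so subscripts and one-variable formulas can be read directly on the word, and nothing has to be annotated. A single rewriting rule handles every modality. Second, the room between two separators is unlimited, so any further trace can be inserted into the word, however long its blocks are. Hence an existential quantifier just erases the letters of its variable.

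The algorithm is the recurrence~(\ref{eq:rec}) below. It builds no new Kripke structure or hyper sentence, and it uses no upper bound for HyperLTL and no result of~\cite{BPS21}. As in that paper, the lower bounds are those of HyperLTL. We do not revisit the undecidability results of~\cite{BPS21} or its second logic, Context HyperLTL.

\paragraph*{Related work}
Baumeister et al.~\cite{BCB21} reduce fragments of another asynchronous logic to HyperLTL by slowing down or accelerating the Kripke structure. Gutsfeld et al.~\cite{GMO24} extend the complexity bounds of~\cite{BPS21} to a fixpoint logic, and Bombardelli et al.~\cite{BBST24} prove decidability for a fragment with past modalities and non-prenex quantifiers. The exact degree of undecidability of full $\SHLTL$ is determined in~\cite{RZ25}.

The individual tools below are known; what we add is their combination through the encoding. Tagged interleavings are a standard representation of relations on words~\cite{FL15}. Reading LTL along selected positions underlies clock operators~\cite{EFH03} and asynchronous composition of LTL properties~\cite{BT24}. The formula $e_\Delta$ comes from~\cite{BPS21}, and Lemma~\ref{lem:jump} is a compact form of the translation used there for one-variable formulas. Lemma~\ref{lem:erase} is the usual removal of $\varepsilon$-transitions, and is the counterpart of the summary edges of~\cite{BPS21}. Alternating projection with complementation is the classical treatment of quantifier prefixes~\cite{SVW87,FRS15}.

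\section{Preliminaries}

Let $\Tower(0,m)=m$ and $\Tower(h+1,m)=2^{\Tower(h,m)}$. The class $h$-\textsc{Expspace} contains the problems solvable in space $\Tower(h,m^{O(1)})$ on inputs of length $m$. Thus $0$-\textsc{Expspace} is \textsc{Pspace}.

\subsection{LTL and Stuttering HyperLTL}

A \emph{trace} $\pi$ is an infinite word over $2^{\AP}$, where $\AP$ is a finite set of propositions. LTL formulas are built from $\top$ and propositions with $\neg$, $\wedge$, $\X$ (next), and $\U$ (until). They are evaluated on \emph{pointed traces} $(\pi,i)$ as usual, and $\Ev$, $\G$ and the other connectives are the usual abbreviations. Formulas are stored with shared subformulas, and $|\theta|$ counts the distinct subformulas of $\theta$, including those in subscripts.

Let $\Delta$ be a finite set of LTL formulas. The \emph{$\Delta$-segments} of $\pi$ are the maximal intervals of positions on which every formula of $\Delta$ has a constant truth value. If the segment containing $i$ is finite, then $\suc_\Delta(\pi,i)=(\pi,j)$, where $j$ is the first position of the next segment. Otherwise $\suc_\Delta(\pi,i)=(\pi,i+1)$. An \emph{assignment} $\Pi$ maps trace variables to pointed traces, and $\suc_\Delta$ acts on it componentwise.

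The quantifier-free $\SHLTL$ formulas are
\[
\psi::=\top\mid p[x]\mid\neg\psi\mid\psi\wedge\psi\mid\X_\Delta\psi\mid\psi\U_\Delta\psi .
\]
Their semantics has the usual Boolean clauses and the following ones:
\begin{itemize}
\item $\Pi\models p[x]$ iff $p\in\pi(i)$, where $\Pi(x)=(\pi,i)$;
\item $\Pi\models\X_\Delta\psi$ iff $\suc_\Delta(\Pi)\models\psi$;
\item $\Pi\models\psi_1\U_\Delta\psi_2$ iff there is $k\ge0$ such that $\suc_\Delta^k(\Pi)\models\psi_2$ and $\suc_\Delta^h(\Pi)\models\psi_1$ for all $h<k$.
\end{itemize}
For an LTL formula $\theta$, we write $\theta[x]$ for the result of replacing each $p$ by $p[x]$ and giving each modality the subscript $\emptyset$. It holds of $\Pi$ iff $\theta$ holds of $\Pi(x)$.

A \emph{sentence} has the form $Q_1x_1\cdots Q_nx_n.\,\psi$, where $Q_i\in\{\exists,\forall\}$ and $x_1,\dots,x_n$ are $n\ge1$ distinct variables that include those of $\psi$. Over a set $L$ of traces, each variable ranges over the pairs $(\pi,0)$ with $\pi\in L$. The \emph{alternation depth} is the number of indices $i$ with $Q_i\ne Q_{i+1}$.

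The sentence is \emph{simple} if, for some $\Gamma$, $\psi$ is a Boolean combination of formulas whose subscripts all equal $\Gamma$ and of one-variable formulas with arbitrary subscripts. HyperLTL is the case where every subscript is empty.

\subsection{Kripke Structures and B\"uchi Automata}

A finite Kripke structure $\K=\langle S,S_0,E,V\rangle$ has states $S$, initial states $S_0$, a total edge relation $E$, and a labeling $V:S\to2^{\AP}$. For $F\subseteq S$, the set $\Lang(\K,F)$ contains the label sequences of the infinite paths that start in $S_0$ and visit $F$ infinitely often. \emph{Fair model checking} asks, given $\K$, $F$ and a sentence $\varphi$, whether $\Lang(\K,F)\models\varphi$. \emph{Model checking} is the case $F=S$.

We write NBA for nondeterministic B\"uchi automaton, and $\Lang(\A)$ and $\Lang(\theta)$ for the languages of an NBA and of an LTL formula. The size of an NBA counts its states, letters and transitions. Besides the theorems of Savitch and Immerman--Szelepcs\'enyi, we use the following known results.

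\begin{proposition}[\cite{VW94,SVW87}]\label{prop:nba}
\leavevmode
\begin{enumerate}
\item An LTL formula $\theta$ has an equivalent NBA whose states are strings of $O(|\theta|)$ bits. Its initial states, accepting states and transitions can be recognized in time polynomial in $|\theta|$.
\item The intersection of $r$ NBA languages is accepted by the product of the automata with a counter modulo $r$.
\item Nonemptiness of an NBA can be tested nondeterministically by guessing a lasso, storing only a constant number of states and letters.
\item An NBA of size $m$ can be complemented in time $2^{m^{O(1)}}$, and inclusion of NBA languages is in \textsc{Pspace}.
\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{Rabe16}]\label{prop:lower}
For every $d\ge0$, model checking HyperLTL sentences of alternation depth $d$ is $d$-\textsc{Expspace}-hard. For a suitable fixed sentence of depth $d$, it is $(d-1)$-\textsc{Expspace}-hard if $d>0$, and \textsc{Nlogspace}-hard if $d=0$.
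\end{proposition}

\section{Model Checking by Interleaving}

Subsection~\ref{sec:codes} encodes tuples of traces as words, Subsection~\ref{sec:ltl} translates quantifier-free formulas into LTL over these words, and Subsection~\ref{sec:quant} eliminates the quantifiers.

Throughout, we fix $\K$, $F$, $L=\Lang(\K,F)$, and a simple sentence $\varphi$ with $n$ variables, quantifier-free part $\psi$ and common subscript $\Gamma$. Propositions that do not occur in $\varphi$ are ignored, so $|\AP|\le|\varphi|$.

\subsection{Interleaved Codes}\label{sec:codes}

For a finite set $\Delta$ of LTL formulas, let
\[
c_\Delta=\bigwedge_{\theta\in\Delta}(\theta\leftrightarrow\X\theta),
\qquad
e_\Delta=\neg c_\Delta\vee\G c_\Delta .
\]
A position of $\pi$ is a \emph{$\Delta$-end} if it satisfies $e_\Delta$, that is, if it is the last position of a finite $\Delta$-segment or lies in an infinite one. Every trace has infinitely many $\Delta$-ends, and
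\begin{equation}\label{eq:succ}
\suc_\Delta(\pi,i)=(\pi,\ 1+\min\{j\ge i: j\text{ is a $\Delta$-end}\}).
\end{equation}
Cutting $\pi$ after each $\Gamma$-end gives an infinite sequence of nonempty finite words, the \emph{blocks} of $\pi$, numbered from $0$. By~(\ref{eq:succ}), $\suc_\Gamma^k(\pi,0)$ points to the start of block $k$.

For a nonempty set $Y$ of variables, the alphabet $\Sigma_Y$ consists of a separator $\#$ and the \emph{$x$-letters} $a_x$, for $x\in Y$ and $a\subseteq\AP$. The $x$-letters of a word \emph{spell} the word over $2^{\AP}$ obtained by keeping only these letters and dropping the tag $x$. A \emph{$Y$-tuple} is a family of traces $(\pi_x)_{x\in Y}$. We identify it with the assignment $x\mapsto(\pi_x,0)$.

\begin{definition}[Codes]
A \emph{code} of a $Y$-tuple $(\pi_x)_{x\in Y}$ is a word $u_0\#u_1\#\cdots$ over $\Sigma_Y$ such that, for all $k\ge0$ and $x\in Y$, the word $u_k$ contains no $\#$ and its $x$-letters spell block $k$ of $\pi_x$. We call $u_k$ \emph{round} $k$.
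\end{definition}

Within a round, letters of different variables may be mixed in any way. For example, let $\Gamma=\{p\}$, $a=\{p\}$ and $b=\emptyset$. One code of $\pi_x=(aab)^\omega$ and $\pi_y=(abbb)^\omega$ is
\[
(a_x\,a_y\,a_x\ \#\ b_x\,b_y\,b_y\,b_y\ \#)^\omega .
\]
Every tuple has a code, and a code determines its tuple.

Let $\code(R)$ be the set of all codes of the tuples in a set $R$. Let $\erase_Y$ delete from a word all letters outside $\Sigma_Y$.

\begin{lemma}\label{lem:proj}
Let $Y\subseteq Z$, let $R$ be a set of $Z$-tuples, and let $R|_Y$ be the set of their restrictions to $Y$. Then
\[
\erase_Y(\code(R))=\code(R|_Y).
\]
\end{lemma}
\begin{proof}
Let $\Pi\in R$. Applying $\erase_Y$ to a code of $\Pi$ leaves a code of $\Pi|_Y$. Conversely, take any code of $\Pi|_Y$ and, for each $k$, append to round $k$ the tagged blocks numbered $k$ of the remaining traces of $\Pi$. This gives a code of $\Pi$ that erases to the given word.
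\end{proof}

\subsection{From Quantifier-free Formulas to LTL}\label{sec:ltl}

We evaluate LTL on words over $\Sigma_Y$ as follows. At the letter $\#$, only the proposition $\#$ holds. At the letter $a_x$, the propositions that hold are $x$ and the members of $a$.

All modalities will be translated by the same rule. For LTL formulas $e,\alpha,\beta$, put
\begin{align*}
\X^e\alpha&=\neg e\U(e\wedge\X\alpha),\\
\alpha\U^e\beta&=\beta\vee\bigl(\alpha\wedge((e\to\X\alpha)\U(e\wedge\X\beta))\bigr).
\end{align*}

\begin{lemma}\label{lem:jump}
Suppose that $e$ holds infinitely often along a word $w$, and let $J_e(i)=1+\min\{j\ge i:(w,j)\models e\}$. Then:
\begin{enumerate}
\item $\X^e\alpha$ holds at $i$ iff $\alpha$ holds at $J_e(i)$;
\item $\alpha\U^e\beta$ holds at $i$ iff, for some $k\ge0$, $\beta$ holds at $J_e^k(i)$ and $\alpha$ holds at $J_e^h(i)$ for all $h<k$.
\end{enumerate}
\end{lemma}
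\begin{proof}
The sequence $J_e(i),J_e^2(i),\dots$ lists in order the positions $j+1$ such that $j\ge i$ and $e$ holds at $j$. Both claims follow, the two disjuncts of $\alpha\U^e\beta$ being the cases $k=0$ and $k>0$.
\end{proof}

\noindent\textbf{One-variable formulas.}
For formulas whose only variable is $x$, we define a translation $\tau_x$ into LTL. It preserves $\top$ and the Boolean connectives, and
\begin{align*}
\tau_x(p[x])&=\neg x\U(x\wedge p),\\
\tau_x(\X_\Delta\alpha)&=\X^{e(x,\Delta)}\tau_x(\alpha),\\
\tau_x(\alpha\U_\Delta\beta)&=\tau_x(\alpha)\U^{e(x,\Delta)}\tau_x(\beta).
\end{align*}
Here $e(x,\emptyset)=x$, and $e(x,\Delta)=x\wedge\tau_x(e_\Delta[x])$ for $\Delta\ne\emptyset$. The definition is not circular, because $e_\Delta[x]$ has only empty subscripts.

\begin{lemma}\label{lem:one}
Suppose that the $x$-letters of $w$ spell a trace $\pi$, and let $\rho(i)$ be the number of $x$-letters strictly before position $i$. For all $i$, $\Delta$ and $\alpha$:
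\begin{enumerate}
\item $(w,i)\models e(x,\Delta)$ iff $w(i)$ is an $x$-letter and $\rho(i)$ is a $\Delta$-end of $\pi$;
\item $(w,i)\models\tau_x(\alpha)$ iff $\{x\mapsto(\pi,\rho(i))\}\models\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show, by induction on $\alpha$, that claim~2 holds whenever claim~1 holds for the subscripts of $\alpha$. The first $x$-letter at or after position $i$ is $\pi(\rho(i))$ tagged with $x$, which settles the atoms. The Boolean cases are immediate. For a modality with subscript $\Delta$, claim~1 shows that $e(x,\Delta)$ holds infinitely often and, together with~(\ref{eq:succ}), that
\[
\bigl(\pi,\rho(J_{e(x,\Delta)}(i))\bigr)=\suc_\Delta(\pi,\rho(i))\quad\text{for all }i .
\]
So Lemma~\ref{lem:jump} gives the inductive step.

Now claim~1 holds for $\Delta=\emptyset$, since every position is an $\emptyset$-end. Hence claim~2 holds for each $e_\Delta[x]$. This gives claim~1 for every $\Delta$, and therefore claim~2 for every $\alpha$.
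\end{proof}

\noindent\textbf{Simple formulas.}
The formula $\psi$ is built from one-variable formulas by Boolean connectives, $\X_\Gamma$ and $\U_\Gamma$. We obtain $\tau(\psi)$ by applying the appropriate $\tau_x$ to each of these one-variable formulas, and replacing the remaining $\X_\Gamma$ and $\U_\Gamma$ by $\X^{\#}$ and $\U^{\#}$.

To recognize codes, let $s_x=\neg\#\U x$, which says that an $x$-letter occurs before the next separator, and let
\begin{multline*}
\gamma_Y=\G\Ev\#\ \wedge\bigwedge_{x\in Y}\Bigl(s_x\wedge\G(\#\to\X s_x)\\
{}\wedge\G\bigl(x\to(e(x,\Gamma)\leftrightarrow\neg\X s_x)\bigr)\Bigr).
\end{multline*}
Each translation step adds a constant number of subformulas, and $e(x,\Delta)$ is built once for each pair $(x,\Delta)$. So $\tau(\psi)$ and $\gamma_Y$ are computable in time polynomial in $|\varphi|$.

\begin{proposition}\label{prop:ltl}
\leavevmode
\begin{enumerate}
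\item A word over $\Sigma_Y$ satisfies $\gamma_Y$ iff it is a code of a $Y$-tuple.
\item If $Y$ contains the variables of $\psi$ and $w$ is a code of a $Y$-tuple $\Pi$, then $w\models\tau(\psi)$ iff $\Pi\models\psi$.
\end{enumerate}
\end{proposition}
\begin{proof}
For claim~1, the conjuncts $\G\Ev\#$, $s_x$ and $\G(\#\to\X s_x)$ say that the word has infinitely many rounds, each containing an $x$-letter. Its $x$-letters then spell a trace $\pi_x$. By Lemma~\ref{lem:one}(1), the last conjunct says that an $x$-letter is the last one of its round exactly when it comes from a $\Gamma$-end of $\pi_x$. This means that the rounds cut $\pi_x$ into its blocks.

For claim~2, let $r_k$ be the first position of round $k$. We show by induction on the subformula $\chi$ that, for all $k$,
\[
(w,r_k)\models\tau(\chi)\quad\text{iff}\quad\suc_\Gamma^k(\Pi)\models\chi .
\]
The $x$-letters before $r_k$ spell the first $k$ blocks of $\pi_x$, so Lemma~\ref{lem:one}(2) settles the one-variable formulas. The Boolean cases are immediate. Since $J_{\#}(r_k)=r_{k+1}$, Lemma~\ref{lem:jump} settles $\X_\Gamma$ and $\U_\Gamma$. Taking $k=0$ proves the claim.
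\end{proof}

\subsection{Eliminating the Quantifiers}\label{sec:quant}

Let $C_Y=\code(L^Y)$ be the set of codes of the $Y$-tuples of traces in $L$. To recognize it, we let $\K$ read the $x$-letters and wait on all others. Formally, the NBA $\K_x$ over $\Sigma_Y$ has states $S$, initial states $S_0$ and accepting states $F$. From state $s$, it can read $V(s)_x$ and move to any $E$-successor of $s$, or read any letter that is not an $x$-letter and stay in $s$.

A code has infinitely many $x$-letters, so on a code every wait is finite. Thus $\K_x$ accepts a code iff its $x$-letters spell a trace in $L$. By Proposition~\ref{prop:ltl}(1),
\begin{equation}\label{eq:codes}
C_Y=\Lang(\gamma_Y)\cap\bigcap_{x\in Y}\Lang(\K_x).
\end{equation}

\begin{lemma}\label{lem:erase}
Let $Y\subseteq Z$, and let $\A$ be an NBA over $\Sigma_Z$ that accepts only words with infinitely many $\#$. An NBA for $\erase_Y(\Lang(\A))$ can be built in polynomial time.
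\end{lemma}
\begin{proof}
The states are the pairs $(q,b)$, where $q$ is a state of $\A$ and $b\in\{0,1\}$. A pair is initial if $q$ is initial, and accepting if $b=1$. There is a transition from $(q,b)$ to $(q',b')$ on $\sigma\in\Sigma_Y$ if $\A$ has a path from $q$ to $q'$ that reads a word in $(\Sigma_Z\setminus\Sigma_Y)^*\sigma$ and, in case $b'=1$, visits an accepting state. These transitions are computed by graph reachability.

Cutting an accepting run of $\A$ after each letter of $\Sigma_Y$ gives an accepting run on the erased word. Conversely, concatenating the paths that witness an accepting run on a word $v$ gives an accepting run of $\A$ on a word that erases to $v$.
\end{proof}

We can now prove the theorem of~\cite{BPS21}.

\begin{theorem}
Let $d\ge0$. For simple $\SHLTL$ sentences of alternation depth $d$, model checking and fair model checking are $d$-\textsc{Expspace}-complete. For every fixed sentence they are in $(d-1)$-\textsc{Expspace} if $d>0$ and in \textsc{Nlogspace} if $d=0$, and for some fixed sentence they are complete for that class.
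\end{theorem}

\begin{proof}
HyperLTL sentences are simple, so Proposition~\ref{prop:lower} gives the lower bounds.

The classes in the statement are closed under complement. For the upper bounds we may therefore assume that $\varphi$ begins with $\exists$. Writing $\forall$ as $\neg\exists\neg$, and negating $\psi$ if $d$ is odd, we bring $\varphi$ into the form
\[
\exists\bar x_0\,\neg\exists\bar x_1\cdots\neg\exists\bar x_d.\ \psi ,
\]
where each $\bar x_h$ is a nonempty list of variables. Let $Y_h$ be the set of variables in $\bar x_0,\dots,\bar x_h$. Put $\psi_d=\psi$ and $\psi_h=\neg\exists\bar x_{h+1}.\,\psi_{h+1}$ for $h<d$. Let $M_h$ be the set of codes of the tuples in $L^{Y_h}$ that satisfy $\psi_h$ over $L$. Then $L\models\varphi$ iff $M_0\ne\emptyset$, and
\begin{equation}\label{eq:rec}
\begin{aligned}
M_d&=C_{Y_d}\cap\Lang(\tau(\psi)),\\
M_h&=C_{Y_h}\setminus\erase_{Y_h}(M_{h+1})\qquad(h<d).
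\end{aligned}
\end{equation}
The first equation is Proposition~\ref{prop:ltl}(2). The second follows from Lemma~\ref{lem:proj} and the fact that a code determines its tuple.

By~(\ref{eq:codes}) and Proposition~\ref{prop:nba}(1,2), $M_d$ and each $C_{Y_h}$ are accepted by a product of at most $n$ automata $\K_x$ with the NBA of one LTL formula of polynomial size. Since $n\le|\varphi|$, there is a fixed polynomial $P$ such that, for
\[
N=(2|\K|)^{P(|\varphi|)},
\]
these products can be built in time $N$, and their states, letters and transitions can be stored and recognized in space $O(\log N)$. The number $N$ is singly exponential in the input, and polynomial in $|\K|$ when $\varphi$ is fixed.

\emph{Case $d=0$.} We test the product for $M_0$ for nonemptiness on the fly, in nondeterministic space $O(\log N)$. This gives \textsc{Pspace} in general, and \textsc{Nlogspace} for fixed $\varphi$.

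\emph{Case $d>0$.} Given an NBA for $M_{h+1}$ of size at most $t$, where $t\ge N$, we obtain one for $M_h$ in time $2^{t^{O(1)}}$ by erasing (Lemma~\ref{lem:erase}), complementing and intersecting. After $d-1$ such steps we have an NBA for $M_1$. Since $\Tower(h,z)^a\le\Tower(h,z^a)$ for all integers $z\ge2$ and $a\ge1$, the total time is $\Tower(d-1,N^{O(1)})$, with a constant that depends only on $d$. Finally, by~(\ref{eq:rec}),
\[
M_0\ne\emptyset\quad\text{iff}\quad C_{Y_0}\not\subseteq\erase_{Y_0}(M_1).
\]
This is an inclusion test between NBA languages, and takes space polynomial in the sizes of the automata. The whole algorithm thus runs in space $\Tower(d-1,N^{O(1)})$. This gives $d$-\textsc{Expspace} in general, and $(d-1)$-\textsc{Expspace} for fixed $\varphi$.
\end{proof}

\section{Conclusions}

The classical algorithm for HyperLTL reads traces in parallel and removes a variable by projection. Reading them interleaved and removing a variable by erasure extends that algorithm to simple $\SHLTL$ within the same complexity classes.

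The restriction to simple sentences is used only to ensure that one sequence of separators serves all modalities that relate different traces. In particular, the proof applies unchanged when one-variable formulas with arbitrary subscripts occur inside the scope of these modalities.

\end{document}
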